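# The proof-theoretic strength of the thin set and free set theorems in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n$ and $\ell$ we determine the proof-theoretic strength of the statement "every colouring of $[\mathbb N]^n$ with $\ell+1$ colours omits a colour on some infinite set". It is $\Pi_2$-conservative over primitive recursive arithmetic exactly when $\ell$ is at least the $(n-1)$st ordered Bell number $1,3,13,75,541,\dots$. Below this threshold its first-order part is Peano arithmetic, with three exceptions, which have the strength of $\mathrm I\Sigma_2$ or $\mathrm I\Sigma_3$. The free set, thin set, rainbow Ramsey and achromatic Ramsey theorems, with the exponent quantified inside the theory, are also $\Pi_2$-conservative over primitive recursive arithmetic.

## 1. Introduction

The principle $\mathrm{RT}^n_{k,\ell}$ says that every $f:[\mathbb N]^n\to k$ takes at most $\ell$ values on the $n$-subsets of some infinite set. Write $\mathrm{RT}^n_{<\infty,\ell}$ for $\forall k\,\mathrm{RT}^n_{k,\ell}$, and put
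$$\mathsf T^n_\ell:=\mathrm{RT}^n_{\ell+1,\ell}.$$
By iteration, $\mathsf T^n_\ell$ implies $\mathrm{RT}^n_{k,\ell}$ over $\mathsf{RCA}_0$ for each standard $k$. Ramsey's theorem for pairs, $\mathrm{RT}^2_2$, is $\mathsf T^2_1$. We ask which arithmetical statements these principles prove.

### Previous results

For pairs the answer is known. Cholak, Jockusch and Slaman [CJS] proved that $\mathrm{RT}^2_2$ is $\Pi^1_1$-conservative over $\mathrm I\Sigma^0_2$. Slaman and Yokoyama [SY] proved the same for $\forall k\,\mathrm{RT}^2_k$ over $\mathrm B\Sigma^0_3$. Ikari and Yokoyama [IY], our starting point, derive both results from low-like basis theorems. Over $\mathrm B\Sigma^0_2$, conservativity of $\mathrm{RT}^2_2$ was proved for $\forall\Pi^0_3$ sentences by Patey and Yokoyama [PY], and for $\forall\Pi^0_4$ sentences by Le Houérou, Patey and Yokoyama [LPY]. Hwang recently proved it for all $\Pi^1_1$ sentences, as reported in [P].

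For $n\ge3$ the computability theory is well understood. Wang [W] showed that $\mathsf T^n_\ell$ admits cone avoidance for large $\ell$, and so does not imply $\mathsf{ACA}_0$. Cholak and Patey [CP] showed that the threshold for cone avoidance is the Catalan number $C_{n-1}$.

Much less is known about arithmetical consequences when $n\geq 3$. There are lower bounds by Dorais et al. [D+], and Miyata and Yokoyama [MY] proved that $\mathrm{RT}^n_{<\infty,\ell}$ implies $\mathrm B\Sigma^0_{n+1}$. I know of no earlier upper bound below $\mathrm{PA}$ for any $n\ge 3$.

### New results

Let $\mathrm{Fu}(r)$ be the ordered Bell (Fubini) number. It counts the order patterns, with ties allowed, of sequences of length $r$.

**Theorem A.** *Let $n\ge2$ and $\ell\ge1$ be standard.*

1. *If $\ell\ge \mathrm{Fu}(n-1)$, then $\mathsf T^n_\ell$ is $\forall\Pi^0_4$-conservative over $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$. Hence $\mathsf{RCA}_0+\mathsf T^n_\ell$ has the same $\Pi_3$ consequences as $\mathrm I\Sigma_1$.*
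2. *Over $\mathsf{RCA}_0$, $\mathsf T^3_2$ has the same $\Pi_3$ consequences as $\mathrm I\Sigma_2$, and each of $\mathsf T^4_{11},\mathsf T^4_{12}$ has the same $\Pi_3$ consequences as $\mathrm I\Sigma_3$.*
3. *In every other case, $\mathsf{RCA}_0+\mathsf T^n_\ell$ proves arithmetical induction, and its first-order part is exactly $\mathrm{PA}$.*

| $n$ | $\mathrm I\Sigma_1$ | $\mathrm I\Sigma_2$ | $\mathrm I\Sigma_3$ | $\mathrm{PA}$ |
|---|---|---|---|---|
| 3 | $\ell\ge3$ | $\ell=2$ | | $\ell=1$ |
| 4 | $\ell\ge13$ | | $\ell=11,12$ | $\ell\le10$ |
| 5 | $\ell\ge75$ | | | $\ell\le74$ |
| 6 | $\ell\ge541$ | | | $\ell\le540$ |

In the next two principles all quantifiers are internal.

* $\mathrm{ART}$, the achromatic Ramsey theorem: $\forall n\,\exists\ell\,\forall k\ \mathrm{RT}^n_{k,\ell}$.
* $\mathrm{FS}^+$, the free set theorem for set mappings: for all $n,b$ and $f:[\mathbb N]^n\to[\mathbb N]^{\le b}$ there is an infinite $H$ that is *free*, meaning that $f(s)\cap H\subseteq s$ for all $s\in[H]^n$.

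The case $b=1$ of $\mathrm{FS}^+$ is Friedman's free set theorem. It implies his thin set theorem, which is unprovable in $\mathsf{ACA}_0$ [CGHJ]. $\mathrm{FS}^+$ also implies the rainbow Ramsey theorem: let $f(s)$ be the union of the sets with the same colour as $s$ and a smaller code.

**Theorem B.** *Let $\mathsf W=\mathsf{WKL}_0+\mathrm{RT}^2_2+\mathrm{ART}+\mathrm{FS}^+$.*

1. *Adding $\mathsf W$ to $\mathsf{RCA}_0+\mathrm B\Sigma^0_2+\neg\mathrm I\Sigma^0_2$ is $\Pi^1_1$-conservative.*
2. *$\mathsf W+\{\mathsf T^n_{\mathrm{Fu}(n-1)}:2\le n<\omega\}$ is $\forall\Pi^0_4$-conservative over $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$, and hence $\Pi_2$-conservative over $\mathrm{PRA}$.*

Theorem A answers both questions of [MY, §3] negatively.

* They ask whether $\mathrm{RT}^n_{<\infty,\ell}$ fails to imply $\mathrm I\Sigma^0_{n+1}$ whenever $\ell>C_{n-1}$. In fact $\mathsf T^4_{10}$ implies all of arithmetical induction, although by [CP] it does not imply $\mathsf{ACA}_0$.
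* They ask whether $\mathsf T^{n+1}_\ell$ always implies $\mathrm{RT}^n_{<\infty,m}$ for some standard $m$. By their lower bound, this fails whenever $n\ge2$ and $\ell\ge\mathrm{Fu}(n)$.

**A conflict with a quoted result.** In [MY, §3] the implication $\mathrm{RT}^3_{4,3}\to\forall k\,\mathrm{RT}^2_k$ is quoted from [D+, Proposition 5.7]. Theorem A(1) shows that it is unprovable in $\mathsf{RCA}_0$ when $k$ is quantified internally. There is no conflict for fixed standard $k$. I have not compared the quotation with the original. The remark after Lemma 2 indicates a direct way to check this case.

**Sources of ideas.** Controlling jumps inside a model of $\mathsf{WKL}_0^*$ comes from [B, FKWY]. Lemma 2 is a version, with position-dependent branching, of the Ramsey theorem for ordered ultrametric spaces [N]. Its proof is related to the grouping arguments of [PY, KY]. The binary shapes of Section 4 correspond to the Catalan patterns of [CP]. Section 5 uses the indicator method [KP, PY]. I have not seen Hwang's proof and claim no novelty for $n=2$.

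## 2. Preliminaries and three lemmas on finite trees

We use the following standard facts; see [HP, FKWY].

**(F1)** Let $\mathfrak M\models\mathsf{RCA}_0+\mathrm B\Sigma^0_2$. Let $\mathfrak M'$ have the same numbers, with the $\Delta^0_2$-definable sets of $\mathfrak M$ as its sets. Then $\mathfrak M'\models\mathsf{RCA}_0^*$. For $m\ge1$, $\mathfrak M'\models\mathrm I\Sigma^0_m$ iff $\mathfrak M\models\mathrm I\Sigma^0_{m+1}$. Every function $\kappa$ of $\mathfrak M'$ is the limit, uniformly on bounded sets, of a sequence $(\kappa_x)$ in $\mathfrak M$.

**(F2)** Every countable model of $\mathsf{RCA}_0^*$ extends to a model of $\mathsf{WKL}_0^*$ with the same numbers. A proper cut closed under exponentiation, with its coded subsets, satisfies $\mathsf{WKL}_0^*$ [SS]. A semiregular cut satisfies $\mathsf{WKL}_0$ [KP].

**(F3)** Under $\mathrm B\Sigma_2(Z)$, every infinite $\Delta_1(Z)$ binary tree has a path $G$ such that $(Z\oplus G)'$ is $\Delta_2(Z)$ [H].

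**(F4)** $\mathrm I\Sigma_1$ proves the finite Ramsey theorem with primitive recursive bounds. $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$ is $\Pi_3$-conservative over $\mathrm I\Sigma_1$ and $\Pi_2$-conservative over $\mathrm{PRA}$. The first-order parts of $\mathsf{RCA}_0+\mathrm I\Sigma^0_m$ and $\mathsf{ACA}_0$ are $\mathrm I\Sigma_m$ and $\mathrm{PA}$.

Except in applications of weak König's lemma, a *tree* is finite and its nodes are numbers arranged in preorder. That is, it consists of a root $v$ followed by zero or more trees $T_1,\dots,T_p$ with $v<T_1<\dots<T_p$.

The cone at a node $v$ is $T_v$. A *branch* is the increasing sequence of nodes from the root to a leaf. For a positive function $g$, a tree is *$g$-branching* if every internal node $v$ has at least $g(v)$ children. A *subtree* is obtained by *pruning*: deleting cones without creating new leaves. The *parts at $v$* of a set of leaves of $T_v$ are its nonempty intersections with the cones of the children of $v$.

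A *level tree of height $h$* has all its leaves at depth $h$. In such a tree, $\lambda(x,y)$ is the depth of the meet of the leaves $x$ and $y$. The *type* of a set of leaves $x_1<\dots<x_n$ is
$$(\lambda(x_1,x_2),\dots,\lambda(x_{n-1},x_n)).$$

The following three lemmas are proved in $\mathsf{RCA}_0$.

### Reflection

Fix a positive function $g$ and a $\Sigma^0_1$ formula $\varphi(\sigma,p)$, where $\sigma$ ranges over finite increasing sequences. Let $\psi(\sigma,p,q)$ say:

> There are $g$-branching trees with $\max\sigma<T_1<\dots<T_q$ such that $\varphi(\sigma^\frown\rho,p)$ holds for every branch $\rho$ of every $T_j$.

Write $a\ll b$ if $a<b$ and every true instance $\psi(\sigma,p,q)$ with $\max\sigma\le a$, $p\le a$ and $q\le g(a)$ is witnessed by trees below $b$. By strong $\Sigma^0_1$ collection, each $a$ satisfies $a\ll b$ for all sufficiently large $b$. The relation $\ll$ is computable from the jump of the set parameters.

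**Lemma 1.** *If $p\le a_0\ll a_1\ll\dots\ll a_h$ and $\varphi(\langle a_0,\dots,a_h\rangle,p)$, then there is a $g$-branching tree all of whose branches $\rho$ satisfy $\varphi(\rho,p)$.*

*Proof.* We show by downward $\Sigma^0_1$ induction on $i$ that there is a $g$-branching tree with root $a_i$ whose branches $\rho$ all satisfy $\varphi(\langle a_0,\dots,a_{i-1}\rangle^\frown\rho,p)$. For $i=h$, take a single node.

Suppose $T$ works for $i+1$, and put $\sigma=\langle a_0,\dots,a_i\rangle$. If $q<g(a_i)$ and $\psi(\sigma,p,q)$ holds, choose witnesses below $a_{i+1}$ and append $T$. This gives $\psi(\sigma,p,q+1)$. By $\Sigma^0_1$ induction, $\psi(\sigma,p,g(a_i))$ holds. Attach its witnesses to the root $a_i$. ∎

### A Ramsey theorem without loss of height

**Lemma 2.** *For all $n,k,c\ge1$ and every positive function $g_0$ there is a function $g$ with the following property. If the $n$-sets of leaves of a $g$-branching level tree of height at most $c$ are $k$-coloured, then on some $g_0$-branching subtree the colour depends only on the type.*

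*Proof.* Give the empty set a type of its own. Sets of size at most $n$ then have at most $N=(c+1)^n$ types. Put
$$K(v)=k+v^{2^vN^v}.$$
By the finite Ramsey theorem, choose $p(v)>K(v)$ as follows: whenever the subsets of size at most $n$ of a $p(v)$-set receive $(K(v)+1)^{N^n}$ colours, there is a $g_0(v)$-subset on which the colour depends only on size. Let $g=2p$.

We prove the following by induction on the height of $T_v$:

> Every colouring $\chi$ of the sets of at most $n$ leaves of $T_v$, with $K(v)$ colours, depends only on type on some $g_0$-branching subtree of $T_v$.

This is trivial for a leaf. Otherwise keep only the last $p=p(v)$ children $v_1<\dots<v_p$. All of them exceed $p$.

Treat their cones from right to left. After pruning a cone, choose one representative of each type occurring in it. At $v_q$, colour a set $s$ of leaves of $T_{v_q}$ by the function
$$(r,t)\longmapsto\chi(r\cup s\cup t).$$
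Here $r$ is any set of leaves from the earlier cones, and $t$ is a union of one representative from each later cone. The value is $*$ if the union has more than $n$ elements. The number of colours is at most
$$(K(v)+1)^{2^{v_q}N^p}\le K(v_q),$$
so the induction hypothesis applies to $T_{v_q}$.

When all cones have been treated, the parts of any set can be replaced by their representatives, from right to left, without changing its colour. So its colour depends only on which cones it meets and on the types of its parts.

Now colour each set of $j\le n$ children by the table that sends $j$ types of nonempty sets to the resulting value of $\chi$, or to $*$ if they are not realized. Keep $g_0(v)$ children for which this table depends only on $j$. The type of a set determines the sequence of types of its parts, by cutting at the entries equal to the depth of $v$. This completes the induction. ∎

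*Remark.* For triples, follow Lemma 2 by the finite Ramsey theorem on depths, and keep only one child at each unused depth. At most three colours remain, corresponding to $\lambda(x,y)<\lambda(y,z)$, $\lambda(x,y)=\lambda(y,z)$ and $\lambda(x,y)>\lambda(y,z)$. Trees of fixed height and primitive recursive branching have primitive recursive size. This is the combinatorial reason why $\mathrm{RT}^3_{4,3}$ cannot prove the totality of the Ackermann function.

### Controlling the jump

Fix a universal $\Sigma^0_1$ predicate in the form "$e$ halts with oracle $Z$ by some time $t$". Halting by time $t$ is elementary, is monotone in $t$, and depends only on $Z\cap[0,t)$.

Fix $Z$ and $c$. Call a tree *wide* if every internal node $v$ has at least $2^c(v+1)+2$ children. For $L\subseteq[0,c)$, an *$L$-set* is a set of leaves all of whose pairs satisfy $\lambda(x,y)\in L$.

A family $(E_L)_{L\subseteq[0,c)}$ of subsets of $[0,b_h]$ is *settled along* $b_0<\dots<b_h$ if, whenever $i\in L$ and $i<h$:

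* **(S1)** $E_L$ meets the interval $(b_i,b_{i+1})$;
* **(S2)** every $e\le b_i$ that halts with oracle $Z\oplus E_L$ by time $b_h$ does so by time $b_{i+1}$.

**Lemma 3.** *Every wide level tree of height $h\le c$ has a branch and a family of $L$-sets $E_L$ settled along it.*

*Proof.* We prove a stronger statement by induction on the height of the cone. Let $v$ have depth $i$, and let sets $C_L\subseteq[0,v)$ be given. Then $T_v$ has a branch $v=b_i<\dots<b_h$ and $L$-sets $E_L\subseteq[v,b_h]$ such that the sets $C_L\cup E_L$ satisfy (S1) and (S2) at all indices from $i$ onward.

At a leaf, take $E_L=\{v\}$. Otherwise let the children be $v_1<\dots<v_p$, and put $C^1_L=C_L$. Successively apply the induction hypothesis to $v_q$ and $(C^q_L)$. This gives a branch $\rho^q$, ending in a leaf $z_q$, and sets $E^q_L$. Put
$$C^{q+1}_L=\begin{cases}C^q_L\cup E^q_L&\text{if }i\in L,\\ C_L&\text{otherwise.}\end{cases}$$

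Let $N_q$ be the set of pairs $(L,e)$ such that $i\in L$, $e\le v$, and $e$ halts with oracle $Z\oplus C^{q+1}_L$ by time $z_q$. These sets increase with $q$ and have size at most $2^c(v+1)$. So $N_q=N_{q-1}$ for some $q\ge2$.

Take the branch $v^\frown\rho^q$. Let $E_L=E^1_L\cup\dots\cup E^q_L$ if $i\in L$, and $E_L=E^q_L$ otherwise. These are $L$-sets. In both cases $C_L\cup E_L=C^q_L\cup E^q_L$, so the conditions at indices greater than $i$ are inherited. If $i\in L$, then $E^1_L$ witnesses (S1) at $i$. Condition (S2) at $i$ follows from $N_q=N_{q-1}$ and $z_{q-1}<v_q$. ∎

## 3. Conservation: Theorems B and A(1)

Let $(M,\mathcal Y)\models\mathsf{WKL}_0^*$ be countable. Suppose there are an unbounded $U\in\mathcal Y$ and $c\in M$ with $|U\cap[0,x]|\le c$ for all $x$.

Call $Z$ *low* if both $Z$ and $Z'$ belong to $\mathcal Y$. In that case all $\Sigma_1(Z)$ sets belong to $\mathcal Y$, so the $\Delta_1(Z)$ sets form a model of $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$.

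**Proposition 4 (basis theorem).** *Let $Z$ be low. Let $R(\alpha,L,E)$ be a $\Delta_1(Z)$ relation on numbers $\alpha<\alpha_0$ and $M$-finite sets $L,E$, preserved when $E$ is shrunk. Suppose that, for some $\Delta_1(Z)$ function $g$, every $g$-branching level tree of height at most $c$ has a wide subtree $S$ and an $\alpha<\alpha_0$ such that*
$$R(\alpha,L,E)\quad\text{for all }L\subseteq[0,c)\text{ and all }L\text{-sets }E\text{ of }S.$$

*Then there are $\alpha<\alpha_0$ and a cut $J\subseteq[0,c)$ with the following property. For every $M$-finite $L\subseteq[0,c)$ with $L\cap J$ cofinal in $J$, there is an unbounded $H$ such that $Z\oplus H$ is low and $R(\alpha,L,E)$ holds for all $M$-finite $E\subseteq H$. If $U$ has order type $\omega$, then $J=\omega$.*

*Proof.* Call $b_0<\dots<b_h$ *good* if there are $\alpha<\alpha_0$ and a family $(E_L)$ settled along it with $R(\alpha,L,E_L)$ for all $L$. This is a $\Delta_1(Z)$ property. Let $\varphi(\sigma,h)$ say that $\sigma$ has length $h+1$ and is not good. The relation $\ll$ associated with $\varphi$ and $g$ belongs to $\mathcal Y$.

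Choose $a_0\in U$ with $a_0\ge c$. Let $a_{i+1}$ be the least $b\in U$ with $a_i\ll b$. The resulting orbit is $\Delta^0_1$ in $\mathcal Y$. It has no maximum, so it is unbounded. Its indices form a cut $J\subseteq[0,c)$, which is $\omega$ if $U$ has order type $\omega$.

For every $h\in J$, the sequence $a_0,\dots,a_h$ is good. Otherwise Lemma 1 gives a $g$-branching level tree of height $h$ with no good branch. But the hypothesis and Lemma 3 produce a good branch in that tree.

Call $(\alpha,(E_L))$ a *$t$-approximation* if:

* $\alpha<\alpha_0$, and for all $L$ we have $E_L\subseteq[0,t)$ and $R(\alpha,L,E_L)$;
* whenever $i\in L\cap J$ and $a_{i+1}\le t$, conditions (S1) and (S2) hold with $a_i,a_{i+1},t$ in place of $b_i,b_{i+1},b_h$.

By goodness, $t$-approximations exist for every $t$. They are closed under restriction, so they form an infinite boundedly branching tree in $\mathcal Y$. A path gives $\alpha$ and sets $H_L\in\mathcal Y$.

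Suppose $L\cap J$ is cofinal in $J$. Then $H_L$ is unbounded by (S1). To decide whether $e\in(Z\oplus H_L)'$, find $i\in L\cap J$ with $a_i\ge e$ and run the computation until time $a_{i+1}$. This is correct by (S2). So $Z\oplus H_L$ is low. ∎

### Solving instances

Let $Z$ be low. Each $\Delta_1(Z)$ instance of the following principles has a solution $H$ with $Z\oplus H$ low.

**Weak König's lemma.** This is (F3).

**ART.** Given $f:[M]^n\to k$, let $\alpha$ range over functions $\Phi:[0,c)^{n-1}\to k$. Let $R(\Phi,L,E)$ be
$$f([E]^n)\subseteq\Phi(L^{n-1}).$$
Lemma 2 gives the hypothesis of Proposition 4. Taking $L=[0,c)$ gives a solution with at most $c^{n-1}$ colours. This bound is independent of $f$, $k$ and $Z$.

**$\mathrm{RT}^2_2$.** Use the same relation with $n=k=2$. One of $\Phi^{-1}(0)$ and $\Phi^{-1}(1)$ is cofinal in $J$. Take it as $L$.

**$\mathrm{FS}^+$.** Given $f:[M]^n\to[M]^{\le b}$, colour $y=\{y_0<\dots<y_n\}$ by
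$$\{j:y_j\in f(y\setminus\{y_j\})\}.$$
Use Lemma 2 to make this colour depend only on type, on a subtree with $b+1$ times the branching required for wideness. At each parent of leaves, divide the children into consecutive runs of length $b+1$, discarding any remainder. Keep the first leaf of each run. The resulting subtree is wide.

Its leaves form a free set. Suppose that $s$ consists of kept leaves and that $y\in f(s)\setminus s$ is also kept. Replacing $y$ by another member of its run changes neither the type of $s\cup\{y\}$ nor the position of that element. So the whole run lies in $f(s)$, contradicting $|f(s)|\le b$. Now apply Proposition 4 to the relation "$E$ is free".

**$\mathsf T^n_{\mathrm{Fu}(n-1)}$, for standard $n$.** Here we make an additional assumption:

$$U\text{ has order type }\omega,\text{ and the standard system of }M\text{ is closed under the jump.}\tag{$\dagger$}$$

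Obtain $\Phi$ as for ART. It has a standard number of values, and its restriction to $\omega^{n-1}$ is in the standard system. Ramsey's theorem holds in the standard system. So that system contains an infinite $L_0$ on which $\Phi$ depends only on the order pattern of its arguments. By overspill, some $M$-finite $L\subseteq[0,c)$ with $L\cap\omega=L_0$ has the same property. Thus $|\Phi(L^{n-1})|\le\mathrm{Fu}(n-1)$, and Proposition 4 gives the solution.

Since $M$ is countable, we can solve all instances in turn along an increasing $\omega$-chain of low sets. So every low $Z$ belongs to a model of $\mathsf W+\mathrm B\Sigma^0_2$ with first-order part $M$. Under $(\dagger)$, this model can also satisfy every $\mathsf T^n_{\mathrm{Fu}(n-1)}$.

### Proof of Theorem B(1)

Take a countable model of $\mathsf{RCA}_0+\mathrm B\Sigma^0_2+\neg\mathrm I\Sigma^0_2$ in which a given $\Pi^1_1$ sentence fails. Let $Z$ compute a counterexample and a witness to $\neg\mathrm I\Sigma^0_2$.

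The $\Delta_2(Z)$ sets satisfy $\mathsf{RCA}_0^*+\neg\mathrm I\Sigma^0_1$. They therefore include an unbounded set $U$ enumerated by a proper cut [FKWY, §1]. Extend them to $\mathcal Y$ by (F2). Then $Z$ is low, and the construction above gives a model of $\mathsf W$ in which both failures persist. ∎

### Proof of Theorem B(2)

Suppose a countable nonstandard structure $(K_0,Z)$ satisfies $\mathrm B\Sigma_2(Z)$ and
$$\forall x\,\exists y\,\forall z\ \theta(x,y,z,p,Z),\tag{1}$$
where $\theta$ is bounded. It suffices to satisfy (1) in a model of the stated theory.

Choose a sequence $(a_i)_{i<\omega}$, with $a_0>p$ nonstandard, such that:

* $a_{i+1}>2^{a_i}$;
* each $x\le a_i$ has a witness $y\le a_{i+1}$ in (1);
* each $e\le a_i$ that halts with oracle $Z$ does so by time $a_{i+1}$.

Pass to an $\omega_1$-saturated elementary extension. Inside it, take a countable elementary submodel $(K,Z)$ containing $K_0$ and a code for $(a_i)$, whose standard system is closed under the jump.

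Let $M$ be the downward closure of $U=\{a_i:i<\omega\}$ in $K$, and let $\mathcal Y$ consist of its coded subsets. By (F2), $(M,\mathcal Y)\models\mathsf{WKL}_0^*$. Also $U\in\mathcal Y$ and $(\dagger)$ holds.

The jump of $Z\cap M$, computed in $M$, is $Z'\cap M$. This set is coded, by $\mathrm I\Sigma_1(Z)$ in $K$. So $Z\cap M$ is low. Finally, (1) holds in $(M,Z\cap M)$. The construction above now gives the required model. ∎

Theorem A(1) follows, using (F4).

## 4. Lower bounds

Let $\mathfrak M\models\mathsf{RCA}_0$, and let $n$ be standard. An *$H$-box* is a product
$$[s_1,t_1]\times\dots\times[s_n,t_n]$$
with $s_1<t_1<\dots<s_n<t_n$ all in $H$. A set $P\subseteq[\mathbb N]^n$ of $\mathfrak M$ is *unavoidable* if it contains an $H$-box for every infinite $H\in\mathfrak M$.

Let $\nu_n(\mathfrak M)\ge1$ be the supremum of the standard numbers $r$ for which there are $r$ disjoint unavoidable sets. If $\nu_n(\mathfrak M)>\ell$, then $\mathsf T^n_\ell$ fails in $\mathfrak M$. Using boxes instead of single tuples will let us transfer lower bounds from $\mathfrak M'$ to $\mathfrak M$.

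### When $\Sigma^0_2$ induction fails

**Lemma 5.** *If $\mathfrak M\models\neg\mathrm I\Sigma^0_2$, then $\nu_n(\mathfrak M)\ge\mathrm{Fu}(n-1)$.*

*Proof.* There is a nonempty $\Pi^0_2$ set with no least element. Write it as $\{i:D_i\text{ is infinite}\}$ for a sequence $(D_i)\in\mathfrak M$, and fix an element $c$ of it. Let $\lambda(x,y)$ be the least $i<c$ such that $D_i$ meets $[x,y)$, or $c$ if there is none. (Compare the treatment of ordered Ramsey in [KMPS].) Then
$$\lambda(x,z)=\min(\lambda(x,y),\lambda(y,z))\qquad(x<y<z).\tag{2}$$
There is no infinite $\lambda$-homogeneous set, since its colour would be the least $i$ with $D_i$ infinite.

An *$r$-grid* is a family $(x_\sigma)_{\sigma\in(2n)^r}$, increasing in the lexicographic order, together with levels $l_0<\dots<l_{r-1}$. We require $\lambda(x_\sigma,x_\tau)=l_j$ whenever $\sigma<\tau$ first differ at coordinate $j$.

We show by external induction on $r\ge1$ that every infinite $H$ contains an $r$-grid. The case $r=1$ is the finite Ramsey theorem.

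For the step, say that $z>\max B$ *closes* an $r$-grid $B$ if $\lambda(\max B,z)<l_0(B)$. Suppose that, in some tail of $H$, no $r$-grid is closed by an element of $H$. Choose grids $B_0<B_1<\cdots$ in that tail, with minima $y_i$. By (2), $\lambda(y_i,y_j)=l_0(B_i)$ for $i<j$, and this number is nondecreasing in $i$. It is bounded by $c$, so it is eventually constant by $\mathrm I\Sigma^0_1$. This gives an infinite homogeneous set, a contradiction.

We can therefore find $B_0<z_0<B_1<z_1<\cdots$ in $H$, with $z_i$ closing $B_i$. By the finite pigeonhole principle and the finite Ramsey theorem, choose $2n$ of these grids with the same levels and a constant value of $\lambda$ between their minima. That value is below $l_0$, so their union is an $(r+1)$-grid.

Represent a given order pattern by $(j_1,\dots,j_{n-1})$, with all entries below $n-1$. In an $n$-grid, start at $\sigma=\bar0$ and successively add the unit vectors in coordinates
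$$n-1,\ j_1,\ n-1,\ j_2,\ \dots,\ j_{n-1},\ n-1.$$
This gives points $s_1<t_1<\dots<s_n<t_n$. By (2), every tuple in their box has $\lambda(x_i,x_{i+1})=l_{j_i}$. So each order pattern of $(\lambda(x_i,x_{i+1}))_{1\le i<n}$ defines an unavoidable set. ∎

### Transferring lower bounds across a jump

Suppose $\mathfrak M\not\models\mathsf{ACA}_0$. Fix an injection $\eta\in\mathfrak M$ whose range is not in $\mathfrak M$. For the rest of this section put
$$\lambda(x,y)=\min\eta([x,y)),\qquad\lambda(x)=\min\eta([x,\infty)).$$
Equation (2) holds. The definable function $\lambda(x)$ is nondecreasing and tends to infinity.

**Lemma 6.** *Let $H\in\mathfrak M$ be infinite.*

1. *If a $\Sigma^0_1$ set consists of pairs $(x,d)$ with $\lambda(x)>d$, then its second coordinates are bounded.*
2. *There are $x<y<z$ in $H$ with $\lambda(x,y)>\lambda(y,z)$.*
3. *There is an infinite sequence of intervals $I_0<I_1<\cdots$, each with distinct endpoints in $H$, such that $\lambda$ is constant on $I_i\times I_j$ whenever $i<j$.*
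4. *On some infinite subset of $H$, all pairs $x<y$ satisfy $\lambda(x,y)\le x$.*

*Proof.* (1) Otherwise, given $e$, search for a pair with $d\ge e$. Then $e$ is in the range of $\eta$ iff $e\in\eta([0,x))$. So the range would be in $\mathfrak M$.

(2) Otherwise $\lambda(x)=\lambda(x,y)$ for consecutive $x<y$ in $H$, contradicting (1).

(3) Given $u\in H$, apply (2) to a tail on which $\eta$ exceeds $\lambda(u)$. This gives $u<s<t<v$ in $H$ such that $\lambda(s,t)$ exceeds both $\lambda(u,s)$ and $\lambda(t,v)$. Search for an infinite succession of such quadruples and take their middle intervals $[s,t]$.

(4) By (1), unboundedly many $x\in H$ satisfy $\lambda(x)\le x$. Search for $x_0<y_0<x_1<y_1<\cdots$ in $H$ with $\lambda(x_i,y_i)\le x_i$, and keep the $x_i$. ∎

In Lemmas 7–9 assume also that $\mathfrak M\models\mathrm I\Sigma^0_2$, so that $\mathfrak M'\models\mathsf{RCA}_0$.

**Lemma 7.** *Let $(W_{\bar p})$ be a uniformly $\Sigma^0_1$ family of sets of pairs. There is $\beta\in\mathfrak M'$ such that the following holds whenever $\bar p\le a$ and $b\ge\beta(a)$. If $W_{\bar p}$ contains a pair $(x,d)$ with $\lambda(x)>a$ and $d\ge b$, then it contains a pair $(x',d')$ with*
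$$a<\lambda(x')\le\min(d',b).$$

*Proof.* The condition $\lambda(x)>a$ has the form $x\ge x_a$, where $a\mapsto x_a$ is $\Delta^0_2$. So the required implication is $\Delta^0_2$ in $\bar p,a,b$. It is preserved when $b$ increases.

Fix $\bar p$ and $a$. If the conclusion fails for every $b$, then all pairs of $W_{\bar p}$ with $x\ge x_a$ satisfy $\lambda(x)>d$. By Lemma 6(1), the hypothesis then fails for large $b$. So in either case the implication holds for large $b$. By $\mathrm B\Sigma^0_2$, one $b$ works for all $\bar p\le a$. Let $\beta(a)$ be the least such $b$. ∎

For $x_1<\dots<x_n$, the numbers $\lambda(x_i,x_{i+1})$ are distinct. Cut the tuple at the least of them and continue recursively on both sides. This gives a planar binary tree with $n$ leaves, the *shape* of $\bar x$, whose internal nodes are labelled by these numbers. Let $\Lambda_j(\bar x)$ list the labels on the path from the root to leaf $j$.

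**Lemma 8.** *Fix a shape $\tau$ with $n$ leaves, an infinite $H\in\mathfrak M$, and $\Sigma^0_1$ formulas $\theta_j(\bar p,x,\bar l)$ for $1\le j\le n$. There is an infinite $S\in\mathfrak M'$ with the following property.*

*Assign to each internal node $v$ an interval $J_v=[a_v,b_v]$, with $a_v<b_v$ in $S$, such that $J_v<J_w$ whenever $w$ is a proper descendant of $v$. Let $\bar p\le q\le a_v$ for all $v$. Suppose that, for each $j$ and all sufficiently large $x$, $\theta_j(\bar p,x,\bar l)$ holds for every $\bar l$ in the product of the intervals along the path to leaf $j$.*

*Then there is an $H$-box all of whose tuples $\bar x$ have shape $\tau$ and satisfy $\theta_j(\bar p,x_j,\Lambda_j(\bar x))$ for every $j$.*

*Proof.* We first obtain a single such tuple $\bar x\in[H]^n$, with the extra property $\lambda(x_1)>q$. By induction on $\tau$, we show that for this purpose the condition $a_v,b_v\in S$ can be replaced by $b_v\ge\beta(a_v)$, for a suitable $\beta\in\mathfrak M'$. Iterating $\beta$ in $\mathfrak M'$ then gives $S$.

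If there is one leaf, take a sufficiently large $x\in H$. Otherwise let $\tau_0,\tau_1$ be the left and right subshapes. Define
$$\theta'_j(\bar p,a,d,x,\bar l)\ :\Longleftrightarrow\ \forall l\in[a,d]\ \theta_j(\bar p,x,l^\frown\bar l).$$
Let $W_{\bar p,a}$ be the $\Sigma^0_1$ set of pairs $(x,d)$ for which there is a tuple $\bar y$ in $H$ such that:

* $\bar y$ has shape $\tau_0$ and last element $x$;
* all labels of $\bar y$ exceed $d$;
* $\theta'_j(\bar p,a,d,y_j,\Lambda_j(\bar y))$ holds for each leaf $j$ of $\tau_0$.

Let $\beta$ dominate the function from Lemma 7 for this family, and the functions given by induction for $\tau_0$ and $\tau_1$ with the formulas $\theta'_j$.

Let $[a,b]$ be the interval at the root. Apply the induction hypothesis with parameters $(\bar p,a,b)$ and with $b$ in place of $q$. We get tuples $\bar y,\bar z$ of shapes $\tau_0,\tau_1$ that satisfy the corresponding $\theta'_j$, with $\lambda(y_1),\lambda(z_1)>b$.

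The tuple $\bar y$ witnesses $(\max\bar y,b)\in W_{\bar p,a}$. By Lemma 7, some tuple $\bar y'$ witnesses a pair $(x,d)\in W_{\bar p,a}$ with
$$a<l:=\lambda(x)\le\min(d,b).$$
Since $\lambda(z_1)>b$, we have $x<z_1$ and $\lambda(x,z_1)=l$. All labels of $\bar y'$ and $\bar z$ exceed $l$. So their concatenation has shape $\tau$ and root label $l$. It satisfies each $\theta_j$, because $l\in[a,d]\cap[a,b]$. Also $\lambda(y'_1)=l>q$. This completes the induction.

To obtain a box, take intervals $I_i=[s_i,t_i]$ from Lemma 6(3). Apply the result just proved to the set of all $s_i$ and to the formulas "if $x=s_i$, then $\theta_j(\bar p,y,\bar l)$ for all $y\in I_i$". Shape and labels are constant on a product of these intervals. ∎

**Lemma 9.**

1. *For $n\ge3$, $\nu_n(\mathfrak M)\ge2^{n-2}\nu_{n-1}(\mathfrak M')$.*
2. *If also $\mathfrak M'\not\models\mathsf{ACA}_0$, then $\nu_4(\mathfrak M)\ge4\nu_3(\mathfrak M')+3$.*

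*Proof.* (1) Let $Q_1,\dots,Q_r\subseteq[\mathbb N]^{n-1}$ be disjoint and unavoidable in $\mathfrak M'$. Choose $\kappa\in\mathfrak M'$ with value $i$ on $Q_i$, and approximations $\kappa_x$ as in (F1).

Exactly $2^{n-2}$ shapes have all their internal nodes on one path. For each such $\tau$, fix a leaf $j$ at the end of that path, and put
$$P_{\tau,i}=\{\bar x:\bar x\text{ has shape }\tau\text{ and }\kappa_{x_j}(\Lambda_j(\bar x))=i\}.$$
These sets are disjoint. Given $H$, apply Lemma 8 with $\theta_j$ saying $\kappa_x(\bar l)=i$ and the other formulas trivially true. An $S$-box inside $Q_i$ supplies the intervals. So $P_{\tau,i}$ is unavoidable.

(2) There is one further shape with four leaves, $((x_1,x_2),(x_3,x_4))$. We split it into three unavoidable sets.

Define $\mu(x,y)$ in $\mathfrak M'$ as $\lambda(x,y)$ was defined in $\mathfrak M$, and let $(\mu_x)$ approximate it. For a tuple of this shape, write $\Lambda_1=(w,u)$ and $\Lambda_4=(w,v)$. Classify the tuple according to whether $\mu_{x_1}(w,u)$ is less than, equal to, or greater than $\mu_{x_4}(w,v)$.

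Given $H$, apply Lemma 8 with $\theta_1$ saying $\mu_x(w,u)=p_1$ and $\theta_4$ saying $\mu_x(w,v)=p_2$. In $\mathfrak M'$, apply parts (4), (3) and (2) of Lemma 6 to the resulting $S$, in that order. We get intervals $J<J'<J''$ with endpoints in $S$ such that $\mu$ has constant values $e'$ on $J\times J'$ and $e''$ on $J\times J''$, where
$$e''<e'\le\min J.$$
Assign $J$ to the root. Assign $(J'',J')$, $(J',J')$ or $(J',J'')$ to its children, with the corresponding values of $p_1,p_2$. Lemma 8 gives an $H$-box in each of the three classes. ∎

### Proof of Theorem A(3) and the lower bounds in A(2)

Suppose $\mathfrak M\models\mathsf{RCA}_0+\mathrm I\Sigma^0_m+\neg\mathrm I\Sigma^0_{m+1}$. We show by induction on $m\ge1$ that
$$\nu_3(\mathfrak M)\ge2,\qquad\nu_4(\mathfrak M)\ge11,\qquad\nu_n(\mathfrak M)\ge\mathrm{Fu}(n-1)\quad(n\ge5).\tag{3}$$

For $m=1$, use Lemma 5. For $m>1$, neither $\mathfrak M$ nor $\mathfrak M'$ satisfies $\mathsf{ACA}_0$, and (3) holds for $\mathfrak M'$. Lemma 9 gives
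$$\nu_3\ge2,\qquad\nu_4\ge4\cdot2+3=11,\qquad\nu_5\ge8\cdot11>75.$$
For $n\ge6$ it gives
$$\nu_n\ge2^{n-2}\mathrm{Fu}(n-2)\ge(2n-3)\mathrm{Fu}(n-2)\ge\mathrm{Fu}(n-1).$$
The last inequality holds because an order pattern of length $r$ has at most $2r+1$ extensions by one entry.

So in every case of Theorem A(3), each model of $\mathsf{RCA}_0+\mathsf T^n_\ell$ satisfies arithmetical induction. Since $\mathsf{ACA}_0$ proves $\mathsf T^n_\ell$, the first-order part is $\mathrm{PA}$.

Finally, $m=1$ gives $\nu_3\ge3$ and $\nu_4\ge13$, while $m=2$ gives $\nu_4\ge4\cdot3+3=15$. Hence $\mathsf T^3_2$ implies $\mathrm I\Sigma^0_2$, and both $\mathsf T^4_{11}$ and $\mathsf T^4_{12}$ imply $\mathrm I\Sigma^0_3$. ∎

## 5. The three exceptional cases

Put $\ell_2=1$, $\ell_3=2$ and $\ell_4=11$. In the notation $f(x,s)$, $x$ is the least element of the argument. We need an auxiliary principle.

> $\mathrm{Tr}^j$: If $f:[\mathbb N]^{j+1}\to\mathbb N$ satisfies $f(x,s)<b(x)$ for some function $b$, then there is an infinite $H$ on which $f(x,\cdot)$ takes at most $x$ values, for each $x\in H$.

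For $m=1,2,3$, let
$$\Gamma_m=\mathsf{WKL}_0+\{\mathsf T^n_{\ell_n},\ \mathrm{Tr}^{n-1}:2\le n\le m+1\}.$$
These principles can be applied inside any infinite set, through its increasing enumeration. The following proposition completes Theorem A.

**Proposition 10.** *Every $\forall\Pi^0_3$ consequence of $\Gamma_m$ is provable in $\mathsf{RCA}_0+\mathrm I\Sigma^0_m$.*

The idea is to obtain $\Gamma_m$ on the leaves of a tree by applying $\Gamma_{m-1}$ along its branches.

### Density

Let $X$ be a nonempty finite set of positive integers, and write $x^+$ for the successor of $x$ in $X$. Call $X$ *$(0,r)$-dense* if $|X|>r$. For $m\ge1$, every such $X$ is $(m,0)$-dense. It is *$(m,r+1)$-dense* if the following hold for all $2\le n\le m+1$.

* **(a)** Every $f:X\to\min X$ is constant on an $(m,r)$-dense subset of $X\setminus\{\min X\}$.
* **(b)** Every $f:[X]^n\to\ell_n+1$ omits a colour on an $(m,r)$-dense subset.
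* **(c)** Every $f:[X]^n\to\mathbb N$ with $f(x,s)<x^+$ has an $(m,r)$-dense subset on which each $f(x,\cdot)$ takes at most $x$ values.

Density is primitive recursive. It is preserved by enlarging $X$ and by decreasing $r$.

**Lemma 11.** *Let $m\ge1$.*

1. *For each standard $r$, $\Gamma_m$ proves that every infinite set has an $(m,r)$-dense subset.*
2. *If $X$ is $(m,r)$-dense in a countable $M\models\mathrm I\Sigma_1$, with $r$ nonstandard, then there is a cut $I$ in which $X\cap I$ is cofinal and whose coded subsets satisfy $\Gamma_m$.*

*Proof.* (1) Use induction on $r$. Suppose no initial segment of an infinite set of positive integers is $(m,r+1)$-dense. Then one clause fails for unboundedly many initial segments. Counterexamples restrict to counterexamples, so weak König's lemma gives an infinite instance with no $(m,r)$-dense solution. But $\Gamma_m$ gives an infinite solution; for (a), recall that $\mathrm{RT}^2_2$ implies the infinite pigeonhole principle. This contradicts the induction hypothesis.

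(2) List all $M$-finite objects, each infinitely often. Build $X=X_0\supseteq X_1\supseteq\cdots$, decreasing $r$ by a standard amount at each step, as follows.

* Use (a) to increase the minimum. For a listed set $E$ with $|E|<\min X_i$, also make $|E\cap[0,x]|$ constant.
* For a listed function $b$, use (b) with $n=2$ to make the truth value of $b(x)\le y$ constant on pairs $x<y$.
* Apply (b) or (c) to a listed colouring whenever it is an instance on $X_i$.

Let $I$ be the downward closure of the minima. Every $X_i\cap I$ is cofinal in $I$. The first step makes $I$ semiregular, so $\mathsf{WKL}_0$ holds. If $b$ maps $I$ into $I$, the constant truth value in the second step is "true". So a colouring bounded by $b$ eventually becomes an instance of (c). The third step therefore supplies all the required solutions. ∎

### Large trees

Fix $m\in\{1,2,3\}$ and a countable nonstandard $M\models\mathrm I\Sigma_1$. All trees, colourings and families below are $M$-finite. For a leaf $x$, let $B_x$ be the set of its proper ancestors. A tree is *large* if:

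* it is $g$-branching for every standard primitive recursive $g$;
* every $B_x$ is $(m-1,r)$-dense for every standard $r$.

Let $F_d$ be the usual fast-growing hierarchy. Its standard levels dominate the primitive recursive functions.

**Lemma 12.** *The set of leaves of a large tree is $(m,r)$-dense for every standard $r$.*

*Proof.* By induction on $r$, it suffices to solve each instance of (a), (b) or (c) on the leaves of another large tree.

A quantity is *small at $v$* if it is bounded by $K(v)$, where $K$ is a standard increasing primitive recursive function independent of $v$.

**Step 1: four operations that preserve largeness.**

**(N) Spacing.** Given a standard primitive recursive $K$, we can make every child of $w$ exceed $K(w+p(w))$, where $p(w)$ is the new number of children. Keep the last $p$ children, where $p$ is greatest such that $w$ had at least $p+K(w+p)$ children.

Do this at the outset with $K$ the identity. Then the proper ancestors of $v$ have at most $v^2$ children in total. The next three operations preserve this bound.

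**(P) Pigeonhole.** Suppose each pair $(v,x)$, with $x$ a leaf of $T_v$, has a colour from a range small at $v$. We can make the colour depend only on $v$. Work from the leaves toward the root. At $u$, keep a largest class of children that agree on the colours assigned to $u$ and all its ancestors. The number of classes is small at $u$.

**(R) Ramsey.** Suppose the sets of at most four children of each $u$ are coloured, with a number of colours small at $u$. By the finite Ramsey theorem, we can prune so that the colour depends only on $u$ and the size.

**(C) Contraction.** Suppose that, for every standard $r$, each $B_x$ has an $(m-1,r)$-dense subset with a given property $P_x$. By overspill, choose such subsets $B'_x$ for a single nonstandard $r$. By (P), arrange that for $v\in B_x$, membership of $v$ in $B'_x$ depends only on $v$. Call these nodes *active*. Further colours may be included in this use of (P).

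At each inactive internal node keep one child, and then suppress the inactive nodes. The result is a large tree with branches $B'_x\cup\{x\}$. Meets of surviving leaves are unchanged.

For $m\ge2$, Lemma 11 gives a way to check the hypothesis of (C). Pass to a cut satisfying $\Gamma_{m-1}$ in which $B_x$ is cofinal. It suffices to find there an infinite subset of $B_x$ all of whose finite subsets have $P_x$. We call this *applying $\Gamma_{m-1}$ along branches*.

Clause (a) is now immediate. The second child $v$ of the root exceeds the first leaf, so we can apply (P) in the large tree $T_v$.

**Step 2: few behaviours in each cone.**

Let $f$ be an instance of (b) or (c) with exponent $n\le m+1$. In case (c), first delete every second child of every node. Then $f(x,s)<v$ whenever the leaf $x$ lies to the left of $T_v$, because a deleted leaf lies between them.

Call $(j,i)$ *relevant* if $1\le j\le n-1$, $i\ge0$ and $i+j\le n$. In case (c), require $i+j\le n-1$.

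Two $j$-sets $s,s'$ of leaves of $T_v$ are *$i$-equivalent at $v$* if
$$f(r\cup s\cup t)=f(r\cup s'\cup t)$$
for every set $r$ of $n-i-j$ leaves to the left of $T_v$ and every set $t$ of $i$ leaves to its right. The *skeleton* of a set of leaves is the sequence of meets of its consecutive elements. Its *top meet* is the meet of all its elements.

We arrange the following for every relevant $(j,i)$.

* **(I)** The class of a $j$-set at $v$ depends only on its skeleton.
* **(II)** For non-root $v$, the number of classes at $v$ is small at the *parent* of $v$.

Both properties survive pruning and contraction, with the same bounds. Treat the pairs in order of increasing $i+j$, and for equal sums in order of increasing $j$.

First, the number of classes at $v$ is small at $v$. Split a right context $t$ among the cones of the right siblings of $v$ and of its ancestors. There are at most $v^2$ such cones. By earlier instances of (II), each piece can be replaced by one of a small number of representatives without changing $f$. The number of left contexts and the range of the relevant values of $f$ are also small at $v$.

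Number the classes at each node. If $j=1$, (P) leaves just one class at each node, which gives (I) and (II).

Let $j$ be $2$ or $3$, and consider a $j$-set with top meet $u$. Its classes at $u$ and at the ancestors of $u$ are determined by three things: the children of $u$ involved, the sizes of its parts, and the class numbers of its parts. For each part we use the equivalence whose right context has size $i$ plus the sizes of the later parts. These equivalences have already been treated, so their class numbers are small at $u$.

Colour each set of children by the table of this dependence, with $*$ for unrealized entries, and apply (R). The dependence on the particular children disappears. Singleton parts have one class, and the class of a two-element part is determined by its meet. This proves (I).

For (II), let $w\in B_x$, and let $v$ be its child on this branch. For $w<u<u'$ in $B_x$, consider the class numbers at $v$ of the skeletons
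$$(u)\quad\text{if }j=2,\qquad (u,u),\ (u,u'),\ (u',u)\quad\text{if }j=3,$$
using $0$ for unrealized skeletons. These are at most three functions of $(w,u)$ or $(w,u,u')$. They are bounded by a primitive recursive function of $v$, the successor of $w$ on the branch.

Apply $\mathrm{Tr}^1$, and also $\mathrm{Tr}^2$ if $j=3$, along branches. They are available because $j\le m$. On $B'_x$, each function then takes at most $w$ values with first argument $w$. In performing (C), also make the set of these values depend only on $v$; this is a colour from a range small at $v$. Every skeleton of a $j$-set lies on a single branch. So after contraction, each child of $w$ has at most $3w$ classes. This proves (II).

**Step 3: clause (c).**

Let $x$ be a leaf with parent $w$. Replace the pieces of an $(n-1)$-set to the right of $x$ by representatives, as above. At most $p(w)+w^2$ cones are involved, and their numbers of classes are small at $w$. So $f(x,\cdot)$ takes at most $K(w+p(w))$ values, for a standard $K$ that remains valid under further pruning. Apply (N) with this $K$. Then $f(x,\cdot)$ takes at most $x$ values.

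**Step 4: clause (b) for binary sets.**

Apply (R) once more, so that $f(s)$ depends only on the top meet of $s$ and on the sizes and class numbers of its parts. Call $s$ *binary* if its skeleton has no repeated node. We find, along each branch, a palette of at most $\ell_n$ colours. Unrealized configurations are assigned colour $0$.

If $n=2$, the colour depends only on the meet. The pigeonhole principle along branches leaves one colour. For $m=1$ this is just the finite pigeonhole principle.

If $n=3$, a binary triple has skeleton $(w,u)$ or $(u,w)$, with $w$ a proper ancestor of $u$. The skeleton determines the colour. Repeated use of $\mathrm{RT}^2_2$ along branches makes each of the two colours constant.

If $n=4$, four of the five binary shapes have their meets $w<u<u'$ on one branch. For each of these shapes, the colour is a function of $(w,u,u')$. The fifth shape has skeleton $(u,w,u')$, with $u,u'$ in the cones of different children of $w$. Its colour has the form
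$$G_w(\chi(w,u),\chi(w,u')).$$
Here $\chi(w,u)$ records the class numbers, for $i=0$ and $i=2$, of pairs with meet $u$ at the appropriate child of $w$. It is small at $w$.

Along a branch, use $\mathrm{RT}^2_2$ to give $G_w(\chi(w,u),\chi(w,u))$ a constant value $\gamma$. Then colour each triple $w<u<u'$ by six entries: its four colours for the first four shapes, followed by
$$G_w(\chi(w,u),\chi(w,u')),\qquad G_w(\chi(w,u'),\chi(w,u)).$$
By $\mathsf T^3_2$, at most two such six-tuples remain on an infinite subset. For fixed $w$, $\chi(w,\cdot)$ is bounded, so it repeats a value. Hence one of the six-tuples ends in $\gamma,\gamma$. The palette therefore has at most $4\cdot2+3=11$ colours.

In each case, perform (C), using (P) at the root to make the palette the same on all branches. For $n=4$, also make the set
$$\{\chi(w,u):u\in B'_x,\ u>w\}$$
depend only on $w$. Then any two values of $\chi(w,\cdot)$ occur together on one branch. So every binary $n$-set has its colour in the common palette.

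**Step 5: making all sets binary.**

This is needed only when $n\ge3$, so $m\ge2$. Apply $\Gamma_{m-1}$ along branches. For each standard $d$, every $B_x$ has an $(m-1,d)$-dense subset $B'_x$ such that each $w\in B'_x$ is immediately followed in $B_x$ by at least $F_d(w)$ nodes outside $B'_x$. By overspill, take $d$ nonstandard. Use (P) to define active nodes as before.

Build a new tree, starting at an active node with no active proper ancestor. From an active $w$, follow first children to obtain $w=w_1,\dots,w_p$, where $p=F_d(w)$. From each $w_k$, move to its second child, and then follow first children until an active node or a leaf is reached. Declare the $p$ nodes reached to be the children of $w$.

The new tree is large, with branches $B'_x\cup\{x\}$. It uses at most two children of any old node. So all its $n$-sets of leaves were binary in the old tree, and they receive at most $\ell_n$ colours. ∎

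### Proof of Proposition 10

We first prove the following by induction on $m$.

> $(D_m)$ For each standard $r$, $\mathsf{RCA}_0+\mathrm I\Sigma^0_m$ proves that every infinite set $Y$ has an $(m,r)$-dense subset.

It suffices to work in a countable nonstandard model $\mathfrak M$, with $\min Y\ge2$. We claim that for each standard $d$ there is an $F_d$-branching tree with nodes in $Y$ in which every $B_x$ is $(m-1,d)$-dense.

For $m=1$, build a level tree of height $d+1$. Use external induction on the height and $\Sigma^0_1$ induction on the number of children.

For $m\ge2$, let $\varphi(\sigma)$ say that $\sigma\subseteq Y$ and that $\sigma$ without its last element is $(m-1,d)$-dense. Take $\ll$ for $\varphi$ and $F_d$. The model $\mathfrak M'$ satisfies $\mathsf{RCA}_0+\mathrm I\Sigma^0_{m-1}$, so it contains an infinite subset of $Y$ on which $a<b$ implies $a\ll b$. By $(D_{m-1})$ in $\mathfrak M'$, this subset contains a sequence satisfying $\varphi$. Lemma 1 gives the claimed tree.

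By $\Sigma^0_1$ overspill there is a large tree with nodes in $Y$. Lemma 12 now gives $(D_m)$.

Finally, suppose a countable nonstandard model of $\mathsf{RCA}_0+\mathrm I\Sigma^0_m$ satisfies $\forall x\,\exists y\,\theta(x,y,p,Z)$, with $\theta$ bounded. Choose an infinite $Y$ above $p$ such that $\forall x\le a\,\exists y\le b\,\theta$ holds whenever $a<b$ are in $Y$. By $(D_m)$ and overspill, $Y$ has an $(m,r)$-dense subset for some nonstandard $r$. The cut $I$ given by Lemma 11(2) satisfies both $\Gamma_m$ and $\forall x\,\exists y\,\theta(x,y,p,Z\cap I)$.

This proves Proposition 10. Together with (F4) and Section 4, it proves Theorem A(2). ∎

Theorem A determines the $\Pi_3$ consequences, and hence the provably recursive functions, of every $\mathsf T^n_\ell$. It gives the entire first-order part only in case (3). Axiomatizing that part in cases (1) and (2), for $n\ge3$, is left open.

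## References

[B] D. Belanger, *Conservation theorems for the cohesiveness principle*, preprint, 2022.

[CGHJ] P. Cholak, M. Giusto, J. Hirst, C. Jockusch, *Free sets and reverse mathematics*, in Reverse Mathematics 2001, Lecture Notes in Logic 21.

[CJS] P. Cholak, C. Jockusch, T. Slaman, *On the strength of Ramsey's theorem for pairs*, J. Symb. Log. 66 (2001).

[CP] P. Cholak, L. Patey, *Thin set theorems and cone avoidance*, Trans. Amer. Math. Soc. 373 (2020).

[D+] F. Dorais, D. Dzhafarov, J. Hirst, J. Mileti, P. Shafer, *On uniform relationships between combinatorial problems*, Trans. Amer. Math. Soc. 368 (2016).

[FKWY] M. Fiori-Carones, L. Kołodziejczyk, T. L. Wong, K. Yokoyama, *An isomorphism theorem for models of Weak König's Lemma without primitive recursion*, arXiv:2112.10876.

[H] P. Hájek, *Interpretability and fragments of arithmetic*, in Arithmetic, Proof Theory, and Computational Complexity, Oxford, 1993.

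[HP] P. Hájek, P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.

[IY] H. Ikari, K. Yokoyama, *Low-like basis theorems for Ramsey's theorem for pairs in first-order arithmetic*, arXiv:2601.07569.

[KMPS] L. Kołodziejczyk, H. Michalewski, C. Pradic, M. Skrzypczak, *The logical strength of Büchi's decidability theorem*, Log. Methods Comput. Sci. 15 (2019).

[KP] L. Kirby, J. Paris, *Initial segments of models of Peano's axioms*, Lecture Notes in Math. 619, 1977.

[KY] L. Kołodziejczyk, K. Yokoyama, *Some upper bounds on ordinal-valued Ramsey numbers for colourings of pairs*, Selecta Math. 26 (2020).

[LPY] Q. Le Houérou, L. Levy Patey, K. Yokoyama, *$\Pi^0_4$ conservation of Ramsey's theorem for pairs*, J. Lond. Math. Soc. 113 (2026); corrected version arXiv:2404.18974.

[MY] Y. Miyata, K. Yokoyama, *Thin set theorem for arbitrarily many colors implies bounding*, arXiv:2608.25339.

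[N] L. Nguyen Van Thé, *Ramsey degrees of finite ultrametric spaces, ultrametric Urysohn spaces and dynamics of their isometry groups*, European J. Combin. 30 (2009).

[P] L. Patey, *The first-order part of the Ordered Variable Word theorem*, arXiv:2610.27643.

[PY] L. Patey, K. Yokoyama, *The proof-theoretic strength of Ramsey's theorem for pairs and two colors*, Adv. Math. 330 (2018).

[SS] S. Simpson, R. Smith, *Factorization of polynomials and $\Sigma^0_1$ induction*, Ann. Pure Appl. Logic 31 (1986).

[SY] T. Slaman, K. Yokoyama, *The strength of Ramsey's theorem for pairs and arbitrarily many colors*, J. Symb. Log. 83 (2018).

[W] W. Wang, *Some logically weak Ramseyan theorems*, Adv. Math. 261 (2014).
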